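\documentclass[11pt]{article}
\usepackage{mathrsfs,amssymb,amsmath,bm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\def\pr{\textsf{P}}
\def\ep{\textsf{E}}
\def\F{\mathscr{F}}
\def\Os{O^{\ast}}

\begin{document}

\title{\bf An elementary proof of the Gaussian approximation for the multi-dimensional elephant random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang (2024) showed that the multi-dimensional elephant random walk (ERW) with varying memory and random step sizes is almost surely close to a Gaussian process. His proof rests on a strong approximation theorem for vector-valued martingales. We give a short proof in which the only Gaussian coupling is Skorokhod's embedding of real i.i.d.\ random variables. The ERW is assembled from independent one-dimensional random walks by reversing a vanishing proportion of the steps. One linear integral equation then gives the approximation in the diffusive, critical and superdiffusive regimes together, under the original assumptions and with an explicit exponent in the error.

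{\bf Keywords:} elephant random walk, Gaussian approximation, Skorokhod embedding, varying memory, random step sizes

{\bf AMS 2020 subject classifications:} Primary 60F15; Secondary 60F17, 60G42
\end{abstract}

\section{Elephant random walk}

The elephant random walk (ERW) of Sch\"utz and Trimper \cite{ST} is a walk on $\mathbb Z$ which consults its whole past before each move. It recalls one of its earlier steps, chosen uniformly, and repeats that step with probability $p$; otherwise it takes the opposite step. Its displacement after $n$ steps has order $\sqrt n$ if $p<3/4$, order $\sqrt{n\log n}$ if $p=3/4$, and order $n^{2p-1}$ if $p>3/4$. These are the diffusive, critical and superdiffusive regimes.

Baur and Bertoin \cite{BB} derived limit theorems for the three regimes from urn theory, and Bercu \cite{Be} derived them from martingale theory. Kubota and Takei \cite{KT} found Gaussian fluctuations around the superdiffusive limit, and Shiozawa \cite{Sh} studied memory parameters which depend on time. An almost sure Gaussian approximation on $\mathbb Z$ is due to Coletti, Gava and Sch\"utz \cite{CGS}. Dedecker et al.\ \cite{DFHM} sharpened its rate and also studied random step sizes. The walk on $\mathbb Z^d$ was defined by Bercu and Laulin \cite{BL}; see \cite{GDK} for a recent variant with stops and random step sizes.

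The closest work to the present one is that of Zhang \cite{Z24}, whose Theorems 3.1 and 3.2 give the Gaussian approximation in every dimension, with varying memory and random step sizes. He estimates the conditional covariance of a $2d$-dimensional martingale and applies the multivariate strong approximation theorem of Eberlein \cite{Eb} or Zhang \cite{Z04}. He then returns to the walk through a recursion lemma of Bai, Hu and Zhang \cite{BHZ}, an estimate of stochastic integrals for the varying memory, and a separate computation for the superdiffusive regime. Our aim is to prove both theorems in full without these ingredients.

\section{Gaussian approximation by using one-dimensional walks}

Let $\Sigma=\{\pm e_1,\ldots,\pm e_d\}$ be the unit vectors of $\mathbb Z^d$, written as rows, and let $p_1,p_2,\ldots\in[0,1]$. The first step $\bm\sigma_1$ is uniform on $\Sigma$. For $n\ge2$, the step $\bm\sigma_n$ copies a uniformly chosen earlier step with probability $p_n$, and otherwise is uniform on the other $2d-1$ directions. The step sizes $Z_1,Z_2,\ldots$ are i.i.d.\ real random variables, independent of the directions, with mean $\mu_Z$ and variance $\sigma_Z^2$. Put
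$$\bm S_n=\sum_{j=1}^n\bm\sigma_j,\qquad \bm T_n=\sum_{j=1}^n\bm\sigma_jZ_j,\qquad
\rho_n=\frac{2dp_n-1}{2d-1}\in[-1,1].$$
Let $N_n(e)$ count the steps in direction $e$ up to time $n$, and let $\pi_n$ be the conditional law of $\bm\sigma_n$ given the past. The rule above says that
\begin{equation}\label{pi}
\pi_1(e)=\frac1{2d},\qquad
\pi_{n+1}(e)=\frac1{2d}+\frac{\rho_{n+1}}{n}\Big(N_n(e)-\frac n{2d}\Big),\quad e\in\Sigma .
\end{equation}
With $\bm\theta_0=\bm0$ and $\bm\theta_n=\bm S_n/n$, the mean of $\pi_n$ is $\rho_n\bm\theta_{n-1}$. Hence
\begin{equation}\label{M}
\bm M_n=\bm S_n-\sum_{j=1}^n\rho_j\bm\theta_{j-1}
\end{equation}
is a martingale, and its increments satisfy $|\Delta\bm M_n|\le2$.

Fix $p\in[0,1]$ and let $\rho=(2dp-1)/(2d-1)$. The assumptions of \cite[Theorem 3.1]{Z24} are equivalent to
\begin{equation}\label{A}
\ep|Z_1|^q<\infty\quad\text{and}\quad a_n:=\frac1n\sum_{j=1}^n(\rho_j-\rho)=O(n^{-\epsilon})
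\end{equation}
for some $2<q\le4$ and $0<\epsilon\le1/2$. The upper bounds on $q$ and $\epsilon$ are no restriction, since both numbers may be decreased. By partial summation, \eqref{A} implies that
\begin{equation}\label{A2}
\sum_{j=1}^\infty\frac{\rho_j-\rho}{j}\quad\text{converges}.
\end{equation}
We write $x_n=\Os(n^\lambda)$ if $|x_n|=O(n^{\lambda+\delta})$ a.s.\ for every $\delta>0$, and similarly for functions of $t\to\infty$. Set
$$\beta=\max\{\rho,1/2\},\qquad \gamma=\max\{1/q,\ \beta/2,\ \beta-\epsilon\}.$$

\begin{theorem}\label{th1}
Assume \eqref{A} and $\rho<1$. The process $(\bm S_n,\bm T_n)$ and two independent standard $d$-dimensional Brownian motions $\bm B,\bm W$ can be defined on one probability space in such a way that
\begin{equation}\label{T}
\bm T_n=\mu_Z\bm S_n+\frac{\sigma_Z}{\sqrt d}\bm W(n)+\Os(n^\gamma)
\end{equation}
and the following statements hold.
\begin{itemize}
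\item[\rm(i)] If $\rho<1/2$, then
$$\bm S_n=\frac{n^\rho}{\sqrt d}\int_0^ns^{-\rho}d\bm B(s)+\Os(n^{\gamma\vee\rho}).$$
\item[\rm(ii)] If $\rho=1/2$, then for a finite random vector $\bm\zeta$,
$$\bm S_n=\frac{n^{1/2}}{\sqrt d}\int_1^ns^{-1/2}d\bm B(s)+n^{1/2}\bm\zeta+\Os(n^\gamma).$$
\item[\rm(iii)] If $1/2<\rho<1$, then $\bm\xi=\lim\bm S_n/n^\rho$ exists a.s., and
$$\bm S_n=n^\rho\bm\xi-\frac{n^\rho}{\sqrt d}\int_n^\infty s^{-\rho}d\bm B(s)+\Os(n^\gamma).$$
\end{itemize}
\end{theorem}

The second theorem describes the superdiffusive limit. It involves no coupling, and it allows $\rho=1$.

\begin{theorem}\label{th2}
Assume $1/2<\rho\le1$, $\ep Z_1^2<\infty$ and \eqref{A2}.
\begin{itemize}
\item[\rm(a)] Almost surely $\bm S_n/n^\rho\to\bm\xi$ and $\bm T_n/n^\rho\to\mu_Z\bm\xi$, for some random vector $\bm\xi$. Both errors are $O(f_n)$ in $L_r$, where $f_n=n^{1/2-\rho}+|\sum_{j\ge n}(\rho_j-\rho)/j|$. For $\bm S_n$ this holds for all $r>0$, and for $\bm T_n$ it holds whenever $r\ge2$ and $\ep|Z_1|^r<\infty$.
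\item[\rm(b)] $\ep\bm\xi=\bm0$ and $\ep[\bm\xi'\bm\xi]=(C/d)I_d$, where $C>0$ is determined by the sequence $(\rho_j)$. In particular, $\bm\xi$ is non-degenerate.
\item[\rm(c)] If $\rho<1$ and $\bm b\ne\bm0$, the law of $\bm\xi\bm b'$ has no atoms.
\end{itemize}
\end{theorem}

\begin{remark}\rm
If $\rho\le1/2$, then $\gamma<1/2$. So the error for $\bm S_n$ and $\bm T_n$ is $o(n^{1/2-\tau})$ for some $\tau>0$ in case (i), and it is $O(n^{1/2})$ in case (ii) when the term $n^{1/2}\bm\zeta$ is dropped. Together with Theorem \ref{th2}(a),(b), this gives \cite[Theorem 3.1]{Z24}. If $1/2<\rho<1$, then $\gamma<1/2$ exactly when $\epsilon>\rho-1/2$, which is the hypothesis of \cite[Theorem 3.2(d)]{Z24}. Thus case (iii) gives that statement. The other parts of \cite[Theorem 3.2]{Z24} are Theorem \ref{th2}.
\end{remark}

\begin{remark}\rm
For constant memory and $\ep Z_1^4<\infty$, the exponent in (i) is $\max\{1/4,\rho\}$ in every dimension. For the ERW on $\mathbb Z$, this exponent appears in \cite[Section 2]{DFHM} with explicit logarithmic factors, which we do not track.
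\end{remark}

\begin{remark}\rm
The proof exploits the fact that each step moves along a single axis, so that every coordinate can run on its own clock. The devices it combines are known. Embedding random vectors by several stopping times goes back to Kiefer \cite{Ki}. Reading variables from independent i.i.d.\ lists goes back to Doob \cite{Do}; together with Skorokhod's embedding, it is used in \cite[Section 5.4]{Z24} to bound a truncation error. Comparisons of the ERW with the simple random walk were used for questions of recurrence by Qin \cite{Qi} and by Curien and Laulin \cite{CL}. The plan of approximating $\bm M_n$ first and then solving a linear equation is that of \cite{BHZ,Z24}. The martingale used for Theorem \ref{th2} is that of \cite{Be,BL,Z24}.
\end{remark}

\section{Proofs}

\subsection{Proof of the Gaussian approximation}

We use three textbook facts.
\begin{itemize}
\item[(F1)] Let $X_n$ be martingale differences, $1\le r\le2$ and $\lambda\ge0$. If $\ep[|X_n|^r|\F_{n-1}]=\Os(n^{\lambda-1})$, then $\sum_{j\le n}X_j=\Os(n^{\lambda/r})$. Indeed, for $b>0$, Chow's strong law \cite[Theorem 2.18]{HH} gives $\sum_{j\le n}X_j=o(n^b)$ a.s.\ on the event $\sum_nn^{-br}\ep[|X_n|^r|\F_{n-1}]<\infty$. For vectors, apply this to each coordinate.
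\item[(F2)] (Skorokhod's embedding; \cite[Section 8.1]{Du}, \cite[Theorem A.1]{HH}.) A real random walk whose i.i.d.\ steps have mean $0$, variance $v^2$ and a finite $q$th moment can be realized as $X(m)=vB(\tau_m)$. Here $B$ is a standard Brownian motion, and $0=\tau_0\le\tau_1\le\cdots$ has i.i.d.\ increments with $\ep\tau_1=1$ and $\ep\tau_1^{q/2}<\infty$. If $v=0$, take $\tau_m=m$.
\item[(F3)] For $c>0$ and $\lambda\ge0$, $\sup\{|B(t)-B(cn)|:t\ge0,\ |t-cn|\le n^\lambda\}=\Os(n^{\lambda/2})$. Indeed, by the reflection principle the supremum exceeds $n^{\lambda/2+\delta}$ with probability at most $4\exp(-n^{2\delta}/2)$, which is summable.
\end{itemize}

We need two short lemmas. The first is a supermartingale argument of Robbins--Siegmund type \cite{RS}, and the second is Strassen's argument \cite{St} at a random index.

\begin{lemma}\label{count}
Under \eqref{A2}, $N_n(e)=n/(2d)+\Os(n^\beta)$ for every $e\in\Sigma$. Consequently $\bm S_n=\Os(n^\beta)$ and $\pi_n(e)=1/(2d)+\Os(n^{\beta-1})$.
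\end{lemma}

\noindent{\bf Proof.} The increments of $D_n=N_n(e)-n/(2d)$ are bounded by $1$. So by \eqref{pi}, with $\F_n$ the history up to time $n$,
$$\ep[D_{n+1}^2|\F_n]\le(1+2\rho_{n+1}/n)D_n^2+1.$$
Fix $b>\beta$ and let $h_n=\exp\{2\sum_{j<n}(\rho_{j+1}-\rho+b)/j\}$. Then $h_n\asymp n^{2b}$ by \eqref{A2}, so $\sum1/h_n<\infty$. Also $h_{n+1}/h_n\ge1+2\rho_{n+1}/n$. Hence $D_n^2/h_n+\sum_{j>n}1/h_j$ is a nonnegative supermartingale. It is a.s.\ bounded, and so $D_n=O(n^b)$ a.s. $\Box$

\begin{lemma}\label{clock}
Let $X(m)=vB(\tau_m)$ be as in {\rm(F2)}, and let $\rho<1$ and $c>0$. If $\nu_n$ are any nonnegative random integers with $\nu_n=cn+\Os(n^\beta)$, then $X(\nu_n)=vB(cn)+\Os(n^\gamma)$.
\end{lemma}

\noindent{\bf Proof.} By (F1) with $r=q/2$ and $\lambda=1$, we have $\tau_m=m+\Os(m^{2/q})$. Since $\max\{2/q,\beta\}\le2\gamma$, it follows that $\tau_{\nu_n}=cn+\Os(n^{2\gamma})$. Now apply (F3). The argument is pathwise, so $\nu_n$ may depend on $B$ in any way. $\Box$

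\bigskip
\noindent{\bf Proof of Theorem \ref{th1}.} There are three steps.

\smallskip
{\em Step 1. We build the ERW from one-dimensional walks.} For each axis $k$ take a simple symmetric random walk $X_k$ on $\mathbb Z$. For each $e\in\Sigma$ take a random walk $Y_e$ whose steps have the law of $Z_1-\mu_Z$. Realize these $3d$ walks independently by (F2), and call their Brownian motions $\widetilde B_k$ and $\widetilde W_e$.

Given the first $n-1$ steps, define $\pi_n$ by \eqref{pi}. Then make the $n$th step as follows, using fresh independent randomness in rules 1 and 3.
\begin{enumerate}
\item Choose the axis $k$ with probability $\pi_n(e_k)+\pi_n(-e_k)$.
\item Let $\bm\eta_n$ be $e_k$ times the first unused increment of $X_k$.
\item With probability $\dfrac{(\pi_n(-\bm\eta_n)-\pi_n(\bm\eta_n))^+}{\pi_n(-\bm\eta_n)+\pi_n(\bm\eta_n)}$ put $\bm\sigma_n=-\bm\eta_n$. Otherwise put $\bm\sigma_n=\bm\eta_n$.
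\item Let $Z_n-\mu_Z$ be the first unused increment of $Y_{\bm\sigma_n}$.
\end{enumerate}
Let $\F_n$ be generated by the choices made and the increments read during the first $n$ steps. Which increment is read next is always determined by what has already been observed. Conditioning on its index therefore shows that, given those observations, it has the step law of its walk. So, given $\F_{n-1}$, the event $\{\bm\eta_n=e\}$ has probability $(\pi_n(e)+\pi_n(-e))/2$, and rule 3 moves mass $(\pi_n(e)-\pi_n(-e))^+/2$ from $-e$ to $e$. Thus
$$\pr(\bm\sigma_n=e|\F_{n-1})=\frac{\pi_n(e)+\pi_n(-e)}2+\frac{\pi_n(e)-\pi_n(-e)}2=\pi_n(e).$$
Given $\F_{n-1}$ and $\bm\sigma_n$, the variable $Z_n$ has the prescribed law. Since $\pi_n$ depends only on the earlier directions, the sequence $(\bm\sigma_n,Z_n)$ has the joint law described in Section 2. In particular Lemma \ref{count} applies to it, and
\begin{equation}\label{flip}
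\pr(\bm\sigma_n\ne\bm\eta_n|\F_{n-1})=\frac12\sum_{k=1}^d|\pi_n(e_k)-\pi_n(-e_k)|=\Os(n^{\beta-1}).
\end{equation}

\smallskip
{\em Step 2. We identify the Brownian motions.} The construction gives the exact identities
$$\sum_{j=1}^n\bm\eta_j=\sum_{k=1}^dX_k\big(N_n(e_k)+N_n(-e_k)\big)\,e_k,\qquad
\bm T_n-\mu_Z\bm S_n=\sum_{e\in\Sigma}Y_e\big(N_n(e)\big)\,e.$$
Define $2d$ independent standard Brownian motions by
$$B_k(t)=\sqrt d\,\widetilde B_k\Big(\frac td\Big),\qquad
W_k(t)=\sqrt d\,\Big[\widetilde W_{e_k}\Big(\frac t{2d}\Big)-\widetilde W_{-e_k}\Big(\frac t{2d}\Big)\Big].$$
By Lemmas \ref{count} and \ref{clock}, the two sums equal $\bm B(n)/\sqrt d$ and $\sigma_Z\bm W(n)/\sqrt d$, respectively, up to $\Os(n^\gamma)$. This proves \eqref{T}.

As $\ep[\bm\eta_n|\F_{n-1}]=\bm0$, the vector $\Delta\bm M_n-\bm\eta_n$ is $\bm\sigma_n-\bm\eta_n$ minus its conditional mean. Its conditional second moment is therefore at most $4$ times the probability in \eqref{flip}. By (F1), $\bm M_n-\sum_{j\le n}\bm\eta_j=\Os(n^{\beta/2})$, and so
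\begin{equation}\label{MB}
\bm M_n=\bm B(n)/\sqrt d+\Os(n^\gamma).
\end{equation}

\smallskip
{\em Step 3. We solve for $\bm S_n$.} Note that $j(\bm\theta_j-\bm\theta_{j-1})=\Delta\bm M_j-(1-\rho_j)\bm\theta_{j-1}$. Summation by parts gives
$$\sum_{j=1}^n(\rho_j-\rho)\bm\theta_{j-1}
=a_n\bm S_n-\sum_{j=1}^na_j\Delta\bm M_j+\sum_{j=1}^na_j(1-\rho_j)\bm\theta_{j-1}.$$
On the right, the first and third terms are $\Os(n^{\beta-\epsilon})$ by Lemma \ref{count}, and the second is $\Os(n^{1/2-\epsilon})$ by (F1). So \eqref{M} and \eqref{MB} yield
$$\bm S_n=\rho\sum_{j=1}^{n-1}\frac{\bm S_j}j+\frac{\bm B(n)}{\sqrt d}+\Os(n^\gamma).$$
Take $n=\lfloor t\rfloor$. Since $|\bm S_j|\le j$, the sum differs from $\int_1^t\bm S_{\lfloor s\rfloor}s^{-1}ds$ by $O(\log t)$. Also $\bm B(t)-\bm B(n)=\Os(1)$ by (F3). On the other hand, by the product rule, $\widehat{\bm G}_t=t^\rho\int_1^ts^{-\rho}d\bm B(s)$ satisfies
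$\widehat{\bm G}_t=\rho\int_1^t\widehat{\bm G}_ss^{-1}ds+\bm B(t)-\bm B(1)$.
Hence the difference $\bm x(t)=\bm S_{\lfloor t\rfloor}-\widehat{\bm G}_t/\sqrt d$ satisfies
$$\bm x(t)=\rho\int_1^t\frac{\bm x(s)}s\,ds+\bm r(t),\qquad t\ge1,$$
where $\bm r$ is locally bounded and $\bm r(t)=\Os(t^\gamma)$. The function $t^{-\rho}\int_1^t\bm x(s)s^{-1}ds$ is locally absolutely continuous with derivative $t^{-\rho-1}\bm r(t)$, so
$$\bm x(t)=\bm r(t)+\rho\,t^\rho\int_1^ts^{-\rho-1}\bm r(s)\,ds.$$
If $\rho\le\gamma$, the right side is $\Os(t^\gamma)$, and we put $\bm\zeta=\bm0$. If $\rho>\gamma$, the integral $\bm\zeta=\rho\int_1^\infty s^{-\rho-1}\bm r(s)ds$ converges, and its tail beyond $t$ is $\Os(t^{\gamma-\rho})$. In both cases
\begin{equation}\label{all}
\bm S_n=\frac{n^\rho}{\sqrt d}\int_1^ns^{-\rho}d\bm B(s)+n^\rho\bm\zeta+\Os(n^\gamma).
\end{equation}

For $\rho=1/2$ this is (ii). For $\rho<1/2$ it gives (i), because $\int_0^1s^{-\rho}d\bm B(s)$ is finite. For $\rho>1/2$ it gives (iii) with $\bm\xi=\bm\zeta+d^{-1/2}\int_1^\infty s^{-\rho}d\bm B(s)$; the last integral converges a.s., and $\bm S_n/n^\rho\to\bm\xi$ because $\gamma<\rho$. $\Box$

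\subsection{Proof of the properties of the superdiffusive limit}

Here we also use Burkholder's inequality \cite[Theorem 2.10]{HH}. With Minkowski's inequality it gives $\|\sum X_j\|_r^2\le C_r\sum\|X_j\|_r^2$ for martingale differences $X_j$ and $r\ge2$.

\bigskip
\noindent{\bf Proof of Theorem \ref{th2}.} (a) For $n\ge2$ let $g_n=\prod_{j=2}^{n-1}(1+\rho_{j+1}/j)$. Taking logarithms and using \eqref{A2}, we find $g_n=cn^\rho(1+O(f_n))$ with $c>0$. The sequence $\bm L_n=\bm S_n/g_n$ is a martingale with increments $\Delta\bm M_n/g_n$, and $v_n^2:=\sum_{j>n}g_j^{-2}\asymp n^{1-2\rho}$. So $\bm L_n$ converges a.s.\ to a limit $\bm L$, and $\|\bm L-\bm L_n\|_r=O(v_n)$ for every $r$ by Burkholder's inequality. This proves the claims on $\bm S_n$, with $\bm\xi=c\bm L$.

The martingale $\bm T_n-\mu_Z\bm S_n=\sum_{j\le n}\bm\sigma_j(Z_j-\mu_Z)$ is $\Os(n^{1/2})$ by (F1). By Burkholder's inequality it is $O(n^{1/2})$ in $L_r$ if $r\ge2$ and $\ep|Z_1|^r<\infty$. The claims on $\bm T_n$ follow.

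\smallskip
(b) The law of the walk is invariant under permutations and sign changes of the coordinates. Hence $\ep\bm\xi=\bm0$ and $\ep[\bm\xi'\bm\xi]=(C/d)I_d$, where $C=\ep|\bm\xi|^2=\lim n^{-2\rho}\ep|\bm S_n|^2$. The recursion $\ep|\bm S_{n+1}|^2=(1+2\rho_{n+1}/n)\ep|\bm S_n|^2+1$ shows that $C$ is determined by $(\rho_j)$. Finally $\bm S_3\ne\bm0$ by parity, so $C\ge c^2\ep|\bm L_3|^2>0$.

\smallskip
(c) Let $|\bm b|=1$ and $U_n=(\bm L-\bm L_n)\bm b'/v_n$. Then $\ep[U_n|\F_n]=0$ and $\sup_n\|U_n\|_4<\infty$. By Lemma \ref{count}, $\pi_j$ tends a.s.\ to the uniform law. So $\ep[(\Delta\bm M_j\bm b')^2|\F_{j-1}]\to1/d$ in $L_1$, by bounded convergence. Averaging over $j>n$ with the weights $g_j^{-2}/v_n^2$ gives
\begin{equation}\label{var}
\ep[U_n^2|\F_n]\to1/d\quad\text{in }L_1.
\end{equation}
Fix $x$, and let $A=\{\bm L\bm b'=x\}$ and $A_n=\{\pr(A|\F_n)>1/2\}$. By L\'evy's zero--one law, $\pr(A_n\triangle A)\to0$. On $A$, the variable $U_n$ equals the $\F_n$-measurable variable $y_n=(x-\bm L_n\bm b')/v_n$. Thus $y_n\pr(A|\F_n)=-\ep[U_nI_{A^c}|\F_n]$, and so $y_n^2\le4\ep[U_n^2I_{A^c}|\F_n]$ on $A_n$. Since $U_n^2\le y_n^2+U_n^2I_{A^c}$,
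$$\ep[U_n^2I_{A_n}]\le5\,\ep[U_n^2I_{A_n\setminus A}]\le5\|U_n\|_4^2\,\pr(A_n\setminus A)^{1/2}\to0.$$
By \eqref{var} the left side tends to $\pr(A)/d$. Therefore $\pr(A)=0$. $\Box$

\end{document}
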